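\documentclass[10pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage{hyperref}
\allowdisplaybreaks

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[definition]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\bA}{\bar{\mathcal{A}}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\W}{\mathbf{W}^{\mu}}
\newcommand{\I}{\mathbf{I}^{\mu}}
\newcommand{\Tail}{\operatorname{Tail}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dr}{\frac{dr}{r}}

\title{A Short Proof of the Universal Potential Estimates\\ for Mixed Local and Nonlocal Measure Data Problems}
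\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the universal potential estimates of Ma, Xiong and Zhang for mixed local and nonlocal equations of $p$-Laplace type with measure data, for all $p>2-\frac1n$. Their four oscillation estimates for the solution and its gradient are derived from one qualitative approximation result and an integration over radii. The proof uses no maximal functions, no Calder\'on--Zygmund theory and no regularity theorem for mixed equations. The only regularity results quoted are the classical $C^{0,\alpha}$ and $C^{1,\alpha}$ estimates for homogeneous local equations. The statements obtained are slightly stronger than the original ones.
\end{abstract}

\section{Introduction}\label{sec1}

Operators such as $-\Delta+(-\Delta)^s$ describe diffusions in which Brownian motion and jumps act together. The regularity theory of their nonlinear counterparts has grown quickly in recent years, see \cite{BKL,DM,GK}. We consider the equation
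\begin{equation}\label{eq}
-\dv\A(x,Du)-\mathcal L_\Phi u=\mu\quad\text{in }\Omega,\qquad
-\mathcal L_\Phi u(x)=\mathrm{P.V.}\int_{\R^n}\Phi(u(x)-u(y))K(x,y)\,dy,
\end{equation}
where $\Omega\subset\R^n$ is a bounded domain, $n\ge2$, and $\mu$ is a finite signed Borel measure on $\R^n$. Throughout, $p>2-\frac1n$, $s\in(0,1)$ and $\Lambda\ge1$. The Carath\'eodory field $\A(x,z)$ is $C^1$ in $z$, away from the origin if $p<2$, and
\begin{equation}\label{hypA}
|\A(x,z)||z|+|\partial_z\A(x,z)||z|^2\le\Lambda|z|^p,\qquad
\langle\partial_z\A(x,z)\zeta,\zeta\rangle\ge\Lambda^{-1}|z|^{p-2}|\zeta|^2 .
\end{equation}
The function $\Phi$ is continuous, the kernel $K$ is measurable, and
\begin{equation}\label{hypK}
\Lambda^{-1}|t|^p\le\Phi(t)t\le\Lambda|t|^p,\qquad \Lambda^{-1}\le K(x,y)|x-y|^{n+sp}\le\Lambda .
\end{equation}

Nonlinear potential theory replaces the representation formula for the Poisson equation by pointwise bounds in terms of the Wolff and Riesz potentials
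\[
\W_{\beta,p}(x,R)=\int_0^R\Big[\frac{|\mu|(B_r(x))}{r^{n-\beta p}}\Big]^{\frac1{p-1}}\dr,\qquad
\I_\beta(x,R)=\int_0^R\frac{|\mu|(B_r(x))}{r^{n-\beta}}\dr .
\]
For local equations, such bounds were proved for the solution in \cite{KiMa,TW} and for the gradient in \cite{Min,DuMi10,DuMi11,KM13}. The universal estimates of Kuusi and Mingione \cite{KM12} interpolate between the two and also control oscillations. Nonlocal equations were treated in \cite{KMS}.

For the mixed equation \eqref{eq}, Byun and Song \cite{BS} bounded the solution by a Wolff potential. Chlebicka, Song, Youn and Zatorska-Goldstein \cite{CSYZ} bounded the gradient by a Riesz potential when $\A$ does not depend on $x$. Ma, Xiong and Zhang \cite{MXZ} then established four universal estimates, under increasingly strong assumptions on $x\mapsto\A(x,\cdot)$. The purpose of this paper is to give a simpler proof of all four.

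\begin{definition}
A function $u\in W^{1,p}_{\rm loc}(\Omega)$ with $\int_{\R^n}|u|^{p-1}(1+|y|)^{-n-sp}dy<\infty$ is a weak solution of \eqref{eq} if, for all $\varphi\in C_0^\infty(\Omega)$,
\[
\int_\Omega\langle\A(x,Du),D\varphi\rangle\,dx+\int_{\R^n}\!\int_{\R^n}\Phi(u(x)-u(y))(\varphi(x)-\varphi(y))K(x,y)\,dx\,dy=\int_\Omega\varphi\,d\mu .
\]
\end{definition}

We write $(f)_B$ for the mean of $f$ over $B$, and put
\[
q_0=\max\{1,p-1\},\qquad
\Tail(f;x_0,R)=\Big(R^p\int_{\R^n\setminus B_R(x_0)}\frac{|f(y)|^{p-1}}{|y-x_0|^{n+sp}}\,dy\Big)^{\frac1{p-1}} .
\]
In the four theorems below, $u$ is a weak solution of \eqref{eq} under \eqref{hypA}--\eqref{hypK}, $B_R=B_R(x_0)\subset\Omega$, and
\[
U=\Big(\fint_{B_R}|u-(u)_{B_R}|^{q_0}\Big)^{\frac1{q_0}}+\Tail(u-(u)_{B_R};x_0,R).
\]
The estimates hold for almost all $x,y\in B_{R/4}(x_0)$. The constant $C$ depends only on $n,p,s,\Lambda,\diam\Omega$, and on $\tilde\alpha$ and $\omega(\cdot)$ when these occur in the hypotheses. The exponents $\alpha_m$ and $\alpha_M$ are the H\"older exponents of Lemma \ref{local}.

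The first result needs no regularity of the coefficients.

\begin{theorem}\label{thmA}
Let $\tilde\alpha\in(0,\alpha_m)$. Then, uniformly in $\alpha\in[0,\tilde\alpha]$,
\begin{equation}\label{estW}
|u(x)-u(y)|\le CU\Big(\frac{|x-y|}R\Big)^\alpha+C\Big[\W_{1-\frac{\alpha(p-1)}p,p}(x,R)+\W_{1-\frac{\alpha(p-1)}p,p}(y,R)\Big]|x-y|^\alpha .
\end{equation}
\end{theorem}

Larger exponents require control of the following quantity.

\begin{definition}
The averaged modulus of continuity of $\A$ is
\[
\omega(r)=\sup_{z\ne0,\ B_r(x)\subset\Omega}\Big(\fint_{B_r(x)}\frac{|\A(y,z)-(\A(\cdot,z))_{B_r(x)}|^2}{|z|^{2(p-1)}}\,dy\Big)^{\frac12},
\]
with $\omega(r)=0$ if $\Omega$ contains no ball of radius $r$.
\end{definition}

\begin{theorem}\label{thmB}
For each $\tilde\alpha\in(0,1)$ there is $\delta=\delta(n,p,s,\Lambda,\tilde\alpha)>0$ such that, if $\limsup_{r\to0}\omega(r)\le\delta$, then \eqref{estW} holds uniformly in $\alpha\in[0,\tilde\alpha]$.
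\end{theorem}

A Dini condition gives the endpoint $\alpha=1$.

\begin{theorem}\label{thmC}
Assume that $\int_0^1\omega(r)\dr<\infty$. If $p>2$, then \eqref{estW} holds uniformly in $\alpha\in[0,1]$. If $p\le2$, then, uniformly in $\alpha\in[0,1]$,
\[
|u(x)-u(y)|\le CU\Big(\frac{|x-y|}R\Big)^\alpha+C\big[\I_{p-\alpha(p-1)}(x,R)+\I_{p-\alpha(p-1)}(y,R)\big]^{\frac1{p-1}}|x-y|^\alpha .
\]
\end{theorem}

The last result concerns the gradient.

\begin{theorem}\label{thmD}
Let $0\le\tilde\alpha<\alpha_1:=\min\{\alpha_M,\frac1{q_0},\frac{p(1-s)}{q_0}\}$ and assume that $\int_0^1\omega(r)r^{-\tilde\alpha}\dr<\infty$. Then, uniformly in $\alpha\in[0,\tilde\alpha]$,
\[
|Du(x)-Du(y)|\le C\Big[\Big(\fint_{B_R}|Du|^{q_0}\Big)^{\frac1{q_0}}+\frac{\Tail(u-(u)_{B_R};x_0,R)}R\Big]\Big(\frac{|x-y|}R\Big)^\alpha+C\,\Pi\,|x-y|^\alpha,
\]
where
\[
\Pi=\begin{cases}\big[\I_{1-\alpha}(x,R)+\I_{1-\alpha}(y,R)\big]^{\frac1{p-1}}&\text{if }p\le2,\\[3pt]
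\W_{1-\frac{(1+\alpha)(p-1)}p,p}(x,R)+\W_{1-\frac{(1+\alpha)(p-1)}p,p}(y,R)&\text{if }p>2.\end{cases}
\]
\end{theorem}

\begin{remark}
These statements contain \cite[Theorems 1.2, 1.6, 1.7 and 1.8]{MXZ}.
\begin{itemize}
\item In the last three of those theorems the tail carries an extra factor $R^{-\sigma}$ with $\sigma>0$. Since $R\le\diam\Omega$, our bounds imply theirs. We also do not need $R$ to be small in Theorem \ref{thmA}.
\item The Dini conditions in \cite{MXZ} are imposed on $\omega^{\min\{1,2/p\}}$. They imply ours because $\omega\le2\Lambda$.
\item The threshold $\alpha_0$ of \cite[Theorem 1.8]{MXZ} satisfies $\alpha_0\le\min\{\alpha_M,\frac{1-s}{q_0}\}\le\alpha_1$. Remark \ref{exponents} checks that the exponents $\alpha_m,\alpha_M$ of \cite{MXZ} are admissible here.
\item For $p>2$, the Wolff index in \cite[Theorem 1.8]{MXZ} is misprinted, with $\alpha-1$ in place of $1+\alpha$. We state the estimate that is derived in the proof given there, which is the one compatible with scaling.
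\end{itemize}
\end{remark}

The proof in \cite{MXZ} draws on local boundedness, H\"older continuity, higher integrability, Calder\'on--Zygmund estimates and gradient continuity for the homogeneous mixed equation \cite{BS,GK,BKL,DM}. It also uses a global Calder\'on--Zygmund estimate for the frozen equation and the tail lemmas of \cite{CSYZ}. It then proves a Lipschitz estimate and four theorems on nonlocal fractional maximal functions, from which the oscillation estimates are deduced.

None of these results is used here. Our proof has two steps.
\begin{enumerate}
\item Suppose that the measure, the nonlocal term and the oscillation of $\A$ are small compared with the distance of $u$ from an affine function. Then $u$ is close to a solution of a local homogeneous equation (Proposition \ref{approx}). \emph{No rate of closeness is needed}, because the required decay inequality is trivial whenever the smallness fails.
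\item We integrate the decay inequalities against $r^{-\alpha}\dr$. This produces the potentials directly, with constants uniform in $\alpha$.
\end{enumerate}

Several ingredients are borrowed. Approximation followed by improvement of flatness goes back to Caffarelli \cite{Caf}; Antonini and Baroni \cite{AB} use harmonic approximation for mixed systems with $p=2$. Treating the nonlocal term as a lower order perturbation is the idea of De Filippis and Mingione \cite{DM}, and a tail recursion like \eqref{decT} appears in \cite{CSYZ}. Lemma \ref{uv} is the comparison estimate of \cite{BS}, which we reprove by the method of \cite{BG,DuMi10}. Shifted $N$-functions come from \cite{DE}, Lemma \ref{absorb} from \cite{Sim}, and the integration of an excess over radii from \cite{KMS}. For local equations, Dini conditions on the mean oscillation itself are studied in \cite{DK,HLO,XZ}.

Section \ref{sec2} collects elementary lemmas and the two classical estimates. Section \ref{sec3} proves the approximation result and the decay inequalities, Section \ref{sec4} integrates them, and Section \ref{sec5} deduces the theorems.

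\section{Preliminaries}\label{sec2}

In Sections \ref{sec2} and \ref{sec3}, $C$ depends only on $n,p,s,\Lambda$, and any further dependence is shown by subscripts. The letter $N$ denotes a positive exponent depending only on $n$ and $p$. Both may change from line to line. We put
\[
\kappa=\min\{1,p-1\},\qquad\text{so that}\qquad \kappa q_0=p-1 .
\]

\subsection{Auxiliary results}

Let $e_f(x,r)=\fint_{B_r(x)}|f-(f)_{B_r(x)}|$. We attach to $u$ the quantities
\begin{gather*}
G(x,r)=\fint_{B_r(x)}|Du|,\qquad E(x,r)=e_{Du}(x,r),\qquad P(x,r)=\Big[\frac{|\mu|(B_r(x))}{r^{n-1}}\Big]^{\frac1{p-1}},\\
T(x,r)=\Big[r\fint_{B_r(x)}\int_{\R^n}\frac{|u(y)-u(y')|^{p-1}}{(r+|y'-x|)^{n+sp}}\,dy'\,dy\Big]^{\frac1{p-1}},\qquad S=T+P,
\end{gather*}
and omit the centre when it is fixed. Each $X\in\{e_f,G,P,T\}$ satisfies
\begin{equation}\label{doubling}
X(y,\rho)\le C(r/\rho)^NX(x,r)\qquad\text{if }B_\rho(y)\subset B_r(x).
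\end{equation}
For $T$ this follows from $r+|y'-x|\le(2r/\rho)(\rho+|y'-y|)$. Telescoping over dyadic radii gives
\begin{equation}\label{tele}
|(f)_{B_\rho(x)}-(f)_{B_r(x)}|\le C\int_\rho^{2r}e_f(x,t)\frac{dt}t\qquad(0<\rho\le r).
\end{equation}

\begin{lemma}\label{absorb}
There is $\varepsilon_0=\varepsilon_0(n,N)>0$ with the following property. If $0\le f\in L^1(B_1)$ and
\[
\int_{B_{\rho/4}(y)}f\le\varepsilon_0\int_{B_\rho(y)}f+H\rho^{-N}\qquad\text{for all }B_\rho(y)\subset B_1,
\]
then $\int_{B_{1/2}}f\le CH$.
\end{lemma}

\begin{proof}
Let $\Sigma<\infty$ be the supremum of $\rho^N\int_{B_\rho(y)}f$ over all balls with $B_{2\rho}(y)\subset B_1$. Cover such a ball by $c(n)$ balls $B_{\rho/8}(y_i)$ with $y_i\in B_\rho(y)$. Since $B_\rho(y_i)\subset B_1$, the hypothesis on $B_{\rho/2}(y_i)$ gives $\int_{B_{\rho/8}(y_i)}f\le(\varepsilon_0\Sigma+H)(\rho/2)^{-N}$. Hence $\Sigma\le c(n)2^N(\varepsilon_0\Sigma+H)$.
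\end{proof}

\begin{lemma}\label{integrate}
Let $\theta\in(0,1)$ and $\alpha\in[0,1]$. Let $f,f_0:(0,R]\to[0,\infty)$ be measurable, with $f(\rho)\le C(r/\rho)^Nf(r)$ for $\rho\le r$. If $f(\theta r)\le\frac12\theta^\alpha f(r)+f_0(r)$ for all $r\le R$, then
\[
\int_t^R\frac{f(r)}{r^\alpha}\dr\le C_\theta\frac{f(R)}{R^\alpha}+C_\theta\int_t^R\frac{f_0(r)}{r^\alpha}\dr\qquad(0<t<R).
\]
\end{lemma}

\begin{proof}
The integral $I$ on the left is finite. The radii $r\ge\theta R$ contribute at most $C_\theta R^{-\alpha}f(R)$. Substituting $\theta r$ for $r$ in the remaining part bounds it by $\frac12I+\theta^{-1}\int_t^Rf_0(r)r^{-\alpha}\dr$.
\end{proof}

Given $a\ge0$, set
\begin{equation}\label{shift}
M=1+a,\qquad g(t)=\Big(\frac{a+t}M\Big)^{p-2}t,\qquad\phi(t)=\int_0^tg .
\end{equation}
Then $g(1)=1$ and $\kappa\le tg'(t)/g(t)\le q_0$. Consequently $\phi$ is convex, $\phi(t)\approx tg(t)$, and
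\begin{equation}\label{powers}
\lambda^\kappa g(t)\le g(\lambda t)\le\lambda^{q_0}g(t)\qquad(\lambda\ge1).
\end{equation}
All constants here and below are independent of $a$. For $a=0$ we simply have $\phi(t)=t^p/p$.

\begin{lemma}
For $\sigma,t\ge0$, $\eta\in(0,1)$ and $L\ge1$,
\begin{align}
g(\sigma)t+g(t)\sigma&\le\eta\phi(t)+C_\eta\phi(\sigma),\label{Y1}\\
\sigma t&\le\eta\phi(t)+C_{\eta,L}(\sigma+\sigma^2)\qquad\text{if }\sigma\le LM,\label{Y2}\\
M^{2-p}(a+t)^{p-1}&\le C(M+g(t)).\label{Y3}
\end{align}
\end{lemma}

\begin{proof}
Let $\lambda\ge1$. By \eqref{powers}, the left side of \eqref{Y1} is at most $2\lambda^{-\kappa}tg(t)$ if $\lambda\sigma\le t$, and at most $2\lambda^{q_0+1}\sigma g(\sigma)$ otherwise. Take $\lambda$ large.

For \eqref{Y2}, write $\sigma=g(\tau)$, so that $\phi(\tau)\le\sigma\tau$. By \eqref{Y1} it suffices to show that $\tau\le C_L(1+\sigma)$. Since $g(M)\approx M$, \eqref{powers} gives $\tau\le C_LM$. So if $\tau>1$, then $1\le(a+\tau)/M\le C_L$, and $\tau\le C_L\sigma$.

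For \eqref{Y3}, distinguish $t\le M$ from $t>M$.
\end{proof}

\subsection{Regularity for homogeneous equations}

By \eqref{hypA} we have $\A(x,0)=0$ and the standard inequalities
\begin{equation}\label{mono}
\begin{aligned}
|\A(x,z)-\A(x,z')|&\le C(|z|+|z'|)^{p-2}|z-z'|,\\
\langle\A(x,z)-\A(x,z'),z-z'\rangle&\ge C^{-1}(|z|+|z'|)^{p-2}|z-z'|^2 .
\end{aligned}
\end{equation}
The average of $\A(\cdot,z)$ over a ball again satisfies \eqref{hypA}. The next lemma is the only regularity result that we quote.

\begin{lemma}\label{local}
There are $\alpha_m,\alpha_M\in(0,1)$, depending only on $n,p,\Lambda$, such that every weak solution $w\in W^{1,p}(B_r(x))$ of $\dv\A(\cdot,Dw)=0$ satisfies
\begin{equation}\label{DG}
\fint_{B_\rho(x)}|Dw|\le C\Big(\frac\rho r\Big)^{\alpha_m-1}\fint_{B_r(x)}|Dw|\qquad(0<\rho\le r).
\end{equation}
If $\A$ does not depend on the space variable, then also
\begin{equation}\label{C1a}
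e_{Dw}(x,\rho)\le C\Big(\frac\rho r\Big)^{\alpha_M}e_{Dw}(x,r)\qquad(0<\rho\le r).
\end{equation}
\end{lemma}

Estimate \eqref{DG} is De Giorgi's theorem combined with the Caccioppoli and Poincar\'e inequalities, see \cite[Chapter 7]{Giu} and \cite{KM12}. For \eqref{C1a} see \cite{DuMi11,DuMi10,KM12}; a complete proof for all $p>1$ is also given in \cite{Ant}. In the autonomous case, \eqref{C1a} and \eqref{tele} imply
\begin{equation}\label{sup}
|Dw(y)-\xi|\le C\fint_{B_\rho(y)}|Dw-\xi|\qquad\text{for }\xi\in\R^n,\ B_\rho(y)\subset B_r(x).
\end{equation}
In particular, \eqref{DG} then holds with $1$ in place of $\alpha_m$.

\begin{remark}\label{exponents}
Our proof works with any exponents for which \eqref{DG} and \eqref{C1a} hold. We check that those of \cite{MXZ} qualify; this is needed only to compare the statements.

There, $\alpha_M$ is defined by \eqref{C1a} with $L^{q_0}$ means. Applying that inequality on $B_{r/2}(x)$ and bounding its right side by \eqref{sup} gives \eqref{C1a} with the same exponent.

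The exponent $\alpha_m$ of \cite{MXZ} is that of the H\"older estimate for homogeneous mixed equations. Let $w$ solve the local equation near $\overline{B_1}$, and cut it off outside $B_1$ to a compactly supported function in $W^{1,p}(\R^n)$. Let $v_\nu\in w+W_0^{1,p}(B_1)$ solve $-\dv\A(\cdot,Dv_\nu)+\nu(-\Delta_p)^sv_\nu=0$. Testing with $v_\nu-w$ shows that $v_\nu\to w$ in $W^{1,p}$ as $\nu\to0$. For $\nu=r^{p(1-s)}$, the function $rv_\nu(\cdot/r)$ solves a homogeneous mixed equation in $B_r$, and its tail at scale $r$ is $o(r)$. In the limit, $w$ therefore satisfies the H\"older estimate with the same exponent and no tail. This gives \eqref{DG} as usual.
\end{remark}

\section{Comparison estimates and applications}\label{sec3}

As in \cite{KMS}, we first absorb $\Phi$ into the kernel. Let $J(t)=|t|^{p-2}t$. Multiply $K(y,y')$ by $\Phi(t)/J(t)$ at $t=u(y)-u(y')$, whenever this $t$ is nonzero, and call the result $K_u$. The nonlocal term of the equation becomes $\cE(u,\varphi)$, where
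\[
\cE(v,\varphi)=\int_{\R^n}\!\int_{\R^n}J(v(y)-v(y'))(\varphi(y)-\varphi(y'))K_u(y,y')\,dy\,dy'.
\]

Next we rescale. Given $B_r(x)\Subset\Omega$ and $\lambda>0$, replace $u$ by $u(x+r\,\cdot)/(\lambda r)$ and $\A(y,z)$ by $\lambda^{1-p}\A(x+ry,\lambda z)$. The ball becomes $B_1$, condition \eqref{hypA} is preserved, and
\[
0\le K_u(y,y')\le\Lambda^2\nu|y-y'|^{-n-sp},\qquad\nu=r^{p(1-s)}.
\]
The numbers $G,E,P,T$ of the ball are divided by $\lambda$. After rescaling we have $P^{p-1}=|\mu|(B_1)$ and $T=\cT(u)$, where
\[
\cT(v)^{p-1}=\nu\fint_{B_1}\int_{\R^n}\frac{|v(y)-v(y')|^{p-1}}{(1+|y'|)^{n+sp}}\,dy'\,dy .
\]
We work in this rescaled situation up to and including Lemma \ref{uv}. Functions in $W_0^{1,p}$ are extended by zero. Let $v\in u+W_0^{1,p}(B_1)$ solve
\begin{equation}\label{eqv}
\int_{B_1}\langle\A(y,Dv),D\varphi\rangle+\cE(v,\varphi)=0\qquad\text{for all }\varphi\in W_0^{1,p}(B_1).
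\end{equation}
It exists by the Browder--Minty theorem, since the operator is continuous, monotone and coercive.

\subsection{Comparison between $Dv$ and $Dw$}

Let $\ell$ be an affine function with gradient $\xi$. We treat two settings at once.
\begin{itemize}
\item[(F)] \emph{Frozen}: $\bA(z)$ is the average of $\A(\cdot,z)$ over the ball, $\xi$ is arbitrary, and $\omega=\omega(r)$.
\item[(U)] \emph{Unfrozen}: $\bA=\A$, $\xi=0$, and we put $\omega=0$.
\end{itemize}
We suppress the dependence of $\bA$ on $y$ in (U). Let $h=v-\ell$, let $M,g,\phi$ be given by \eqref{shift} with $a=|\xi|$, and define
\begin{gather*}
b(y,z)=M^{2-p}[\A(y,\xi+z)-\A(y,\xi)],\qquad \bar b(z)=M^{2-p}[\bA(\xi+z)-\bA(\xi)],\\
F(y,z)=M^{2-p}[\A(y,\xi+z)-\bA(\xi+z)]=F(y,0)+b(y,z)-\bar b(z).
\end{gather*}
By \eqref{mono} and the definition of $\omega$,
\begin{gather}
|b(y,z)|+|\bar b(z)|\le Cg(|z|),\qquad \phi(|z|)\le C\min\{\langle b(y,z),z\rangle,\langle\bar b(z),z\rangle\},\label{b}\\
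|F(y,z)|\le C_LM,\qquad\|F(\cdot,z)\|_{L^2(B_1)}\le C_LM\omega\qquad\text{if }|z|\le L.\label{F}
\end{gather}
In this subsection we assume that
\begin{equation}\label{H}
\fint_{B_1}|h|\le2,\qquad M(\omega+\nu)+M^{2-p}\cT(v)^{p-1}\le\delta\le1 .
\end{equation}
The first lemma shows that the nonlocal term is a small perturbation.

\begin{lemma}\label{nonlocal}
Let $B$ be a ball of radius $\rho$ with $2B\subset B_1$, and let $\varphi\in W_0^{1,p}(B)$. Then
\[
M^{2-p}|\cE(v,\varphi)|\le C\delta\Big(\int_{2B}\big[\phi(|Dh|)+\phi(|D\varphi|)\big]+\rho^{-N}\Big).
\]
\end{lemma}

\begin{proof}
Write $\nabla^\ast f=|f(y)-f(y')|/|y-y'|$ and $dm=|y-y'|^{p-n-sp}dy\,dy'$ on $2B\times2B$. The pairs in $2B\times2B$ contribute at most $C\nu I$ to $|\cE(v,\varphi)|$, where $I=\int(\nabla^\ast v)^{p-1}\nabla^\ast\varphi\,dm$.

Any other pair contributes only if one point, say $y$, lies in $B$ and the other point $y'$ lies outside $2B$. For such pairs, use $|v(y)-v(y')|\le|v(y)-v(y'')|+|v(y'')-v(y')|$ and average over $y''\in2B\setminus B$. Since $\varphi(y'')=0$, $|y-y''|\le3\rho$ and $|y-y'|\ge\rho(1+|y'|)/3$, we obtain
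\[
|\cE(v,\varphi)|\le C\nu I+C\rho^{-N}\cT(v)^{p-1}\int_B|\varphi| .
\]
Now $\nabla^\ast v\le a+\nabla^\ast h$, so \eqref{Y3} and \eqref{Y1} give
\[
M^{2-p}I\le C\int\big[M\nabla^\ast\varphi+\phi(\nabla^\ast h)+\phi(\nabla^\ast\varphi)\big]dm .
\]
For convex increasing $\Psi\ge0$ we have $\int\Psi(\nabla^\ast f)\,dm\le C\int_{2B}\Psi(|Df|)$. This follows from Jensen's inequality along segments and the local integrability of $|\zeta|^{p-n-sp}$. Hence, by \eqref{H} and Poincar\'e's inequality,
\[
M^{2-p}|\cE(v,\varphi)|\le C\delta\int_{2B}\big[\phi(|Dh|)+\phi(|D\varphi|)+\rho^{-N}|D\varphi|\big].
\]
Finally, $\rho^{-N}\le g(\rho^{-N/\kappa})$, so the last term is handled by \eqref{Y1} and \eqref{powers}.
\end{proof}

The $L^1$ bound in \eqref{H} now improves to an energy bound.

\begin{lemma}\label{energy}
There is $\delta_0=\delta_0(n,p,s,\Lambda)>0$ such that \eqref{H} with $\delta\le\delta_0$ implies $\int_{B_{1/2}}\phi(|Dh|)\le C$.
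\end{lemma}

\begin{proof}
Let $B$ be as in Lemma \ref{nonlocal}. Take $\chi\in C_0^\infty(B)$ with $0\le\chi\le1$, $\chi=1$ on $\frac12B$ and $|D\chi|\le C/\rho$. Since $\bA(\xi)$ is a constant vector, \eqref{eqv} reads
\[
\int\langle b(y,Dh)+F(y,0),D\varphi\rangle=-M^{2-p}\cE(v,\varphi).
\]
We test it with $\varphi=\chi h$ and use \eqref{b}. We then estimate the three resulting terms by \eqref{Y1}, by \eqref{Y2} with \eqref{F}, and by Lemma \ref{nonlocal}. For $\eta\in(0,1)$ this gives
\begin{align*}
\int_{\frac12B}\phi(|Dh|)&\le C\int_Bg(|Dh|)\frac{|h|}\rho+C\int_B|F(y,0)||D\varphi|+CM^{2-p}|\cE(v,\varphi)|\\
&\le C(\eta+\delta)\int_{2B}\phi(|Dh|)+C_\eta\int_B\phi\Big(\frac{|h|}\rho\Big)+C_\eta\rho^{-N}.
\end{align*}
For $\tau\in(0,1)$ and $y\in B$, the first condition in \eqref{H} gives
\[
|h(y)|\le\fint_{B_{\tau\rho}(0)}|h(y)-h(y+\zeta)|\,d\zeta+2(\tau\rho)^{-n}.
\]
By Jensen's inequality and $\phi(\tau t)\le\tau\phi(t)$, it follows that
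\[
\int_B\phi\Big(\frac{|h|}\rho\Big)\le C\tau\int_{2B}\phi(|Dh|)+C_\tau\rho^{-N}.
\]
Choose $\eta$ and $\delta_0$, and then $\tau$, so small that Lemma \ref{absorb} applies to $f=\phi(|Dh|)\in L^1(B_1)$.
\end{proof}

\begin{lemma}\label{vw}
For every $\varepsilon>0$ there is $\delta=\delta(n,p,s,\Lambda,\varepsilon)>0$ such that, under \eqref{H}, some weak solution $w\in W^{1,p}(B_{1/8})$ of $\dv\bA(Dw)=0$ satisfies $\int_{B_{1/8}}|Dv-Dw|\le\varepsilon$.
\end{lemma}

\begin{proof}
Let $\delta\le\delta_0$ and $\tau\in(0,\frac18)$. By Lemma \ref{energy} and averaging, there is $t\in[\frac18,\frac14]$ such that the shell $\Gamma=B_t\setminus B_{t-\tau}$ satisfies $\int_\Gamma\phi(|Dh|)\le C\tau$. Let $w\in v+W_0^{1,p}(B_t)$ solve $\dv\bA(Dw)=0$, and put $\bar h=w-\ell$ and $\varphi=v-w=h-\bar h$. Since $\int\langle\bar b(D\bar h),D\varphi\rangle=0$, \eqref{b} and \eqref{Y1} give
\begin{equation}\label{bounded}
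\int_{B_t}\big[\phi(|Dh|)+\phi(|D\bar h|)+\phi(|D\varphi|)\big]\le C .
\end{equation}
We shall use the elementary bounds
\begin{equation}\label{weight}
\frac{|z-z'|}{3L}\le\frac{|\xi+z|+|\xi+z'|}M\le2L\qquad\text{for }|z|,|z'|\le L,\ L\ge1 .
\end{equation}
For the lower bound, distinguish $a\le2L$ from $a>2L$.

Let $Q=M^{2-p}(|Dv|+|Dw|)^{p-2}|D\varphi|^2$ and $L'\ge1$. Where $|Dh|,|D\bar h|\le L'$, \eqref{weight} gives $|D\varphi|^{q_0+1}\le C_{L'}Q$. Elsewhere, \eqref{powers} gives $|D\varphi|\le C(L')^{-\kappa}[\phi(|Dh|)+\phi(|D\bar h|)]$. Hence
\[
\int_{B_t}|D\varphi|\le C_{L'}\Big(\int_{B_t}Q\Big)^{\frac1{q_0+1}}+C(L')^{-\kappa},
\]
and it suffices to make $\int_{B_t}Q$ arbitrarily small.

Let $X=M^{2-p}[\A(y,Dv)-\bA(Dw)]$. The two equations, Lemma \ref{nonlocal} with $B=B_{1/4}$, Lemma \ref{energy} and \eqref{bounded} give $\int_{B_t}\langle X,D\varphi\rangle\le C\delta$. We can split $X$ in two ways:
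\[
X=M^{2-p}[\bA(Dv)-\bA(Dw)]+F(y,Dh)=M^{2-p}[\A(y,Dv)-\A(y,Dw)]+F(y,D\bar h).
\]
Using the first splitting on $\Gamma$, the second on $B_{t-\tau}$, and \eqref{mono}, we get
\begin{equation}\label{Q}
\int_{B_t}Q\le C\delta+C\int_\Gamma|F(y,Dh)||D\varphi|+C\int_{B_{t-\tau}}|F(y,D\bar h)||D\varphi| .
\end{equation}
In setting (U) we have $F=0$, and the proof is complete.

In setting (F), \eqref{sup} and \eqref{bounded} show that $|D\bar h|\le L:=C\tau^{-n}$ on $B_{t-\tau}$. Let $F^*(y)=\sup_{|z|\le L}|F(y,z)|\le C_LM$. Then $|F(y,D\bar h)|\le F^*$ on $B_{t-\tau}$, and $|F(y,Dh)|\le F^*+Cg(|Dh|)$ on $\Gamma$. Applying \eqref{Y1}, \eqref{Y2} and \eqref{bounded} in \eqref{Q}, we obtain
\[
\int_{B_t}Q\le C\delta+C\eta+C_\eta\tau+C_{\eta,L}\int_{B_1}\big[F^*+(F^*)^2\big].
\]
By \eqref{mono} and \eqref{weight}, $|F(y,z)-F(y,z')|\le C_L|z-z'|^\kappa$ for $|z|,|z'|\le L$. Applying \eqref{F} at the points of a finite $\sigma$-net of $\{|z|\le L\}$ therefore gives
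\[
\|F^*\|_{L^2(B_1)}\le C_L\sigma^\kappa+C_{L,\sigma}\delta .
\]
It remains to choose $\eta$, $\tau$, $\sigma$ and $\delta$ small, in this order.
\end{proof}

\subsection{Comparison between $Du$ and $Dv$}

\begin{lemma}\label{uv}
We have $\|Du-Dv\|_{L^{q_0}(B_1)}\le CP^\kappa(G+P)^{1-\kappa}$.
\end{lemma}

\begin{proof}
Put $f=u-v$ and $k=\|Df\|_{L^{q_0}(B_1)}$, and assume $k>0$. Let $n'=\frac n{n-1}$ and $\gamma=\kappa n'$. Then $\gamma>1$, because $p>2-\frac1n$. The function $\psi(t)=\int_0^t(k+|\tau|)^{-\gamma}d\tau$ is increasing, Lipschitz and bounded by $Ck^{1-\gamma}$.

Approximate $\psi(f)$ in $W^{1,p}$ by functions in $C_0^\infty(B_1)$ with the same bound, and test the equations of $u$ and $v$. Since $J$ and $\psi$ are increasing, $\cE(u,\psi(f))-\cE(v,\psi(f))\ge0$. So \eqref{mono} gives
\[
Z:=\int_{B_1}\frac{(|Du|+|Dv|)^{p-2}|Df|^2}{(k+|f|)^\gamma}\le Ck^{1-\gamma}P^{p-1}.
\]
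We combine this with H\"older's inequality and the Sobolev inequality $\|f\|_{L^{n'q_0}}\le Ck$. If $p\ge2$,
\[
k^{p-1}\le Z^{\frac{p-1}p}\Big(\int_{B_1}(k+|f|)^{n'(p-1)}\Big)^{\frac1p}\le C(kP^{p-1})^{\frac{p-1}p},
\]
so $k\le CP$. If $p<2$,
\[
k^2\le Z\Big(\int_{B_1}(k+|f|)^{n'}\Big)^{p-1}\Big(\int_{B_1}(|Du|+|Dv|)\Big)^{2-p}\le CkP^{p-1}(G+k)^{2-p},
\]
so either $k\le CP^{p-1}G^{2-p}$ or $k\le CP$.
\end{proof}

We return to the original variables and combine the preceding lemmas.

\begin{proposition}\label{approx}
Let $B_r=B_r(x)\Subset\Omega$, let $\ell$ be affine with gradient $\xi$, and let $\lambda>0$. In setting {\rm(F)} or {\rm(U)}, assume that
\begin{equation}\label{small}
\fint_{B_r}|u-\ell|\le\lambda r,\qquad
(\omega+r^{p(1-s)})(|\xi|+\lambda)+S(r)^\kappa\big(G(r)+|\xi|+\lambda\big)^{1-\kappa}\le\delta\lambda .
\end{equation}
\begin{itemize}
\item[\rm(i)] If $\delta\le\delta_1(n,p,s,\Lambda)$ and $\xi=0$, then $\big(\fint_{B_{r/2}}|Du|^{q_0}\big)^{1/q_0}\le C\lambda$.
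\item[\rm(ii)] If $\varepsilon>0$ and $\delta\le\delta(n,p,s,\Lambda,\varepsilon)$, then some weak solution $w\in W^{1,p}(B_{r/8})$ of $\dv\bA(Dw)=0$ satisfies $\fint_{B_{r/8}}|Du-Dw|\le\varepsilon\lambda$.
\end{itemize}
\end{proposition}

\begin{proof}
Rescale to the unit ball and $\lambda=1$, and let $\delta\le1$. Then \eqref{small} gives $S\le1$, $M(\omega+\nu)\le\delta$ and $M^{2-p}T^{p-1}\le\delta$. By Lemma \ref{uv}, $k=\|Du-Dv\|_{L^{q_0}(B_1)}\le C\delta$. Poincar\'e's inequality now yields $\fint_{B_1}|v-\ell|\le1+C\delta$ and
\[
M^{2-p}\cT(v)^{p-1}\le CM^{2-p}(T^{p-1}+\nu k^{p-1})\le C\delta .
\]
For small $\delta$, \eqref{H} therefore holds with $C\delta$ in place of $\delta$. Part (i) follows from Lemma \ref{energy}, where now $\phi(t)=t^p/p$. Part (ii) follows from Lemma \ref{vw}.
\end{proof}

The next lemma contains everything that we shall use about the equation. Define $r_1$ by $r_1^{p(1-s)}=\delta_1/2$.

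\begin{lemma}\label{decay}
Let $B_r(x)\Subset\Omega$ and $\theta\in(0,\frac18)$. All quantities on the right sides below are evaluated at $(x,r)$. Then
\begin{equation}\label{decE}
E(\theta r)\le C\theta^{\alpha_M}E+C_\theta\big[(\omega(r)+r^{p(1-s)})G+S^\kappa G^{1-\kappa}\big].
\end{equation}
There is $\delta_\theta>0$ such that, if $r^{p(1-s)}\le\delta_\theta$, then
\begin{equation}\label{decG}
G(\theta r)\le C\theta^{\beta-1}G+C_\theta S
\end{equation}
with $\beta=\alpha_m$. If in addition $\omega(r)\le\delta_\theta$, this holds with $\beta=1$. Finally, if $r\le r_1$, then
\begin{align}
T(\theta r)&\le C\theta^{\frac1{p-1}}T+C_\theta r^{\frac{p(1-s)}{p-1}}(G+S),\label{decT}\\
G(r/2)&\le C(r^{-1}e_u+S).\label{cacc}
\end{align}
\end{lemma}

\begin{proof}
Let $\delta$ correspond to $\varepsilon=\theta^{n+1}$ in Proposition \ref{approx}(ii), and let $c\ge1$ be the constant in the $L^1$ Poincar\'e inequality on balls. If one of the numbers $\lambda$ chosen below vanishes, then $u$ is affine or constant on $B_r$ and the corresponding claim is trivial.

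\emph{Proof of \eqref{decE}.} Use setting (F) with $\xi=(Du)_{B_r}$, $\ell(y)=(u)_{B_r}+\langle\xi,y-x\rangle$ and $\lambda=cE$. The first condition in \eqref{small} holds, and $|\xi|+\lambda\le CG$. If the second condition fails, then \eqref{decE} follows from $E(\theta r)\le2\theta^{-n}E$. If it holds, then $e_{Dw}(x,r/8)\le C\lambda$, and \eqref{C1a} gives
\[
E(\theta r)\le e_{Dw}(x,\theta r)+2\fint_{B_{\theta r}}|Du-Dw|\le C(\theta^{\alpha_M}+\theta^{-n}\varepsilon)\lambda\le C\theta^{\alpha_M}E .
\]

\emph{Proof of \eqref{decG}.} Take $\ell=(u)_{B_r}$, $\lambda=cG+(4/\delta)^{1/\kappa}S$ and $\delta_\theta=\delta/4$. Use setting (U) for $\beta=\alpha_m$ and setting (F) for $\beta=1$. Then \eqref{small} holds. By \eqref{DG} or \eqref{sup}, respectively,
\[
G(\theta r)\le\fint_{B_{\theta r}}|Dw|+\fint_{B_{\theta r}}|Du-Dw|\le C(\theta^{\beta-1}+\theta^{-n}\varepsilon)\lambda .
\]

\emph{Proof of \eqref{cacc}.} Use setting (U) with $\ell=(u)_{B_r}$ and $\lambda=r^{-1}e_u+C(S+S^\kappa G^{1-\kappa})$. For $C$ large, \eqref{small} holds with $\delta_1$. Proposition \ref{approx}(i) and Young's inequality give, for every $\eta\in(0,1)$,
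\begin{equation}\label{reverse}
\Big(\fint_{B_{r/2}}|Du|^{q_0}\Big)^{\frac1{q_0}}\le\eta G+C_\eta(r^{-1}e_u+S).
\end{equation}
Apply this on every ball $B_\rho(y)\subset B_r(x)$, and bound the last term by $C_\eta(r/\rho)^N(r^{-1}e_u+S)(x,r)$ using \eqref{doubling}. For $\eta$ small, Lemma \ref{absorb}, rescaled to $B_r(x)$, gives \eqref{cacc}.

\emph{Proof of \eqref{decT}.} In the definition of $T(\theta r)$, use $|u(y)-u(y')|\le|u(y)-u(y'')|+|u(y'')-u(y')|$ and average over $y''\in B_{r/2}$. For $y'\notin B_{r/2}$ we have $|y'-x|\ge(r+|y'-x|)/3$. Therefore
\[
T(\theta r)^{p-1}\le C\theta\,T^{p-1}+C_\theta r^{1-sp}\fint_{B_{r/2}}\fint_{B_{r/2}}|u(y)-u(y'')|^{p-1}\,dy\,dy'' .
\]
By Poincar\'e's inequality and \eqref{reverse}, the double mean is at most $Cr^{p-1}(G+S)^{p-1}$.
\end{proof}

\section{Integral estimates over radii}\label{sec4}

From now on the constants have the dependence allowed in the theorems, except that the constants multiplying powers of $\theta$ in Lemma \ref{decay} still depend only on $n,p,s,\Lambda$. We may assume $U<\infty$.

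Fix a centre $x\in B_{R/4}(x_0)$ and put $R_1=\min\{R/8,r_0\}$. Here $r_0\le\min\{1,r_1/2\}$ will be chosen small, independently of $u$, $x$, $R$ and $\alpha$. Since $R\le\diam\Omega$, we have $R\le CR_1$.

Inserting $(u)_{B_R}$ in the definition of $T$ gives $T(x_0,R)\le CU/R$. So \eqref{cacc} on $B_{2R_1}(x)$ and \eqref{doubling} yield the starting bound
\begin{equation}\label{start}
(G+S)(R_1)\le C\frac UR+C\inf_{2R_1\le r\le4R_1}P(r).
\end{equation}
The last term will always be bounded by the part of the relevant potential over $[2R_1,4R_1]$.

\begin{proposition}\label{intG}
Under the hypotheses of Theorem \ref{thmA} or Theorem \ref{thmB}, for $\alpha\in[0,\tilde\alpha]$,
\[
\int_0^{R_1}r^{1-\alpha}G(r)\dr\le CR^{-\alpha}U+C\,\W_{1-\frac{\alpha(p-1)}p,p}(x,R).
\]
\end{proposition}

\begin{proof}
Let $\beta=\alpha_m$ or $\beta=1$, respectively. Let $C_*\ge1$ be the constant $C_\theta$ in \eqref{decG}, and put $f(r)=r[G(r)+C_*T(r)]$. Add $C_*$ times \eqref{decT} to \eqref{decG}. If $r_0$ is small in terms of $\theta$, and $\omega\le\delta_\theta$ on $(0,r_0]$ in the case $\beta=1$, we obtain
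\[
f(\theta r)\le C_1\theta^\beta f(r)+C_\theta\,rP(r)\qquad(r\le R_1),
\]
where $C_1=C_1(n,p,s,\Lambda)$. Fix $\theta$ with $C_1\theta^{\beta-\tilde\alpha}\le\frac12$. In Theorem \ref{thmB} take $\delta=\delta_\theta/2$. Then fix $r_0$. Lemma \ref{integrate} with $t\to0$ and \eqref{start} give the claim, because
\[
\int_0^Rr^{1-\alpha}P(r)\dr=\W_{1-\frac{\alpha(p-1)}p,p}(x,R).\qedhere
\]
\end{proof}

\begin{proposition}\label{intE}
Under the hypotheses of Theorem \ref{thmD}, for $0<t<R_1$,
\begin{equation}\label{lip}
(G+S)(t)\le C(G+S)(R_1)+C\Big(\int_t^{R_1}P^\kappa\dr\Big)^{\frac1\kappa}.
\end{equation}
Moreover, for $\alpha\in[0,\tilde\alpha]$ and $H=\int_0^Rr^{-\alpha}P^\kappa\dr$,
\begin{equation}\label{camp}
\int_0^{R_1}r^{-\alpha}E(r)\dr\le CR^{-1-\alpha}U+CH^{\frac1\kappa}.
\end{equation}
\end{proposition}

\begin{proof}
Put $\gamma=p(1-s)/q_0$ and $\lambda=\sup_{t\le r\le R_1}(G+S)(r)<\infty$. Raising \eqref{decT} to the power $\kappa$ gives
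\[
T(\theta r)^\kappa\le C\theta^{\frac1{q_0}}T(r)^\kappa+C_\theta r^\gamma(G+S)(r)^\kappa .
\]
Since $\tilde\alpha<\min\{\alpha_M,1/q_0\}$, we can fix $\theta$ so that Lemma \ref{integrate} applies both to this inequality and to \eqref{decE}, for all $\alpha\in[0,\tilde\alpha]$. Apply it to $T^\kappa$ and then to $E$. On $[t,R_1]$ we have $r^{p(1-s)}\le r^\gamma$, $G\le\lambda$ and $S\le\lambda^{1-\kappa}(T^\kappa+P^\kappa)$. The result is
\begin{equation}\label{master}
\int_t^{R_1}\frac{E+S}{r^\alpha}\dr\le C\lambda^{1-\kappa}\Big[\frac{(G+S)(R_1)^\kappa}{R_1^\alpha}+\int_t^{R_1}\frac{P^\kappa}{r^\alpha}\dr\Big]+C\lambda\int_0^{R_1}\frac{\omega(r)+r^\gamma}{r^\alpha}\dr ,
\end{equation}
with $C$ independent of $r_0$ and $t$.

On the other hand, $G(r)\le E(r)+|(Du)_{B_r(x)}|$, so \eqref{doubling} and \eqref{tele} give
\[
\lambda\le C(G+S)(R_1)+C\int_t^{R_1}(E+S)\dr .
\]
Insert \eqref{master} with $\alpha=0$. By the Dini condition we can choose $r_0$ so small that the last term of \eqref{master} is absorbed on the left. Hence
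\[
\lambda^\kappa\le C(G+S)(R_1)^\kappa+C\int_t^{R_1}P^\kappa\dr ,
\]
which proves \eqref{lip}.

Together with \eqref{start}, this shows that $\lambda\le\lambda_*:=C[U/R+(R^\alpha H)^{1/\kappa}]$ for every $t$. As $\tilde\alpha<\gamma$, the last integral in \eqref{master} is bounded, so the right side of \eqref{master} is at most $CR^{-\alpha}\lambda_*$. Let $t\to0$. Since $R^{\alpha/\kappa-\alpha}\le C$, we obtain \eqref{camp}.
\end{proof}

\section{Universal potential estimates}\label{sec5}

Let $f=u$ or $f=Du$, let $x,y\in B_{R/4}(x_0)$ be distinct Lebesgue points of $f$, and put $d=|x-y|$ and $\rho=\min\{4d,R_1\}$. For every $\alpha\in[0,1]$,
\begin{equation}\label{two}
|f(x)-f(y)|\le C\int_0^\rho\big[e_f(x,r)+e_f(y,r)\big]\dr+C\Big(\frac dR\Big)^\alpha e_f(x_0,R).
\end{equation}
Indeed, if $4d\le R_1$, use \eqref{tele} to compare $f(x)$ with $(f)_{B_{2d}(x)}$ and $f(y)$ with $(f)_{B_d(y)}$. These two means differ by at most $Ce_f(x,2d)\le C\int_{2d}^{4d}e_f(x,r)\dr$. If $4d>R_1$, compare $f(x)$ and $f(y)$ with the means over $B_{R_1/2}(x)$ and $B_{R_1/2}(y)$. Both differ from $(f)_{B_R}$ by at most $Ce_f(x_0,R)$, and in this case $R\le Cd$.

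It remains to estimate the integral in \eqref{two}. By symmetry we consider only the centre $x$.

\subsection{Oscillation estimates for solutions}

Here $f=u$. We have $e_u(x_0,R)\le U$, and $e_u(x,r)\le CrG(r)$ by Poincar\'e's inequality.

\begin{proof}[Proof of Theorems \ref{thmA} and \ref{thmB}]
Since $\rho\le4d$,
\[
\int_0^\rho e_u(x,r)\dr\le Cd^\alpha\int_0^{R_1}r^{1-\alpha}G(r)\dr .
\]
Proposition \ref{intG} and \eqref{two} give \eqref{estW}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}]
Proposition \ref{intE} applies with $\tilde\alpha=0$. By \eqref{lip} and Minkowski's integral inequality with exponent $1/\kappa\ge1$,
\[
\int_0^\rho e_u(x,t)\frac{dt}t\le C\int_0^\rho G(t)\,dt\le C\rho\,(G+S)(R_1)+C\Big(\int_0^{R_1}\big[\min\{r,\rho\}P(r)\big]^\kappa\dr\Big)^{\frac1\kappa}.
\]
For every $\alpha\in[0,1]$ we have $\min\{r,\rho\}\le\rho^\alpha r^{1-\alpha}$ and $\rho\le\rho^\alpha R^{1-\alpha}$. By \eqref{start}, the right side is therefore at most
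\[
Cd^\alpha\Big[R^{-\alpha}U+\Big(\int_0^R\big[r^{1-\alpha}P(r)\big]^\kappa\dr\Big)^{\frac1\kappa}\Big].
\]
The last term in the brackets equals $\W_{1-\frac{\alpha(p-1)}p,p}(x,R)$ if $p>2$, and $[\I_{p-\alpha(p-1)}(x,R)]^{\frac1{p-1}}$ if $p\le2$. Now use \eqref{two}.
\end{proof}

\subsection{Oscillation estimates for the gradient}

\begin{proof}[Proof of Theorem \ref{thmD}]
We may assume that $Du\in L^{q_0}(B_R)$, and take $f=Du$ in \eqref{two}. By \eqref{camp},
\[
\int_0^\rho E(x,r)\dr\le Cd^\alpha\int_0^{R_1}r^{-\alpha}E(x,r)\dr\le C\frac UR\Big(\frac dR\Big)^\alpha+Cd^\alpha H^{\frac1\kappa}.
\]
Here $H^{1/\kappa}$ equals $\W_{1-\frac{(1+\alpha)(p-1)}p,p}(x,R)$ if $p>2$, and $[\I_{1-\alpha}(x,R)]^{\frac1{p-1}}$ if $p\le2$. Finally, by Poincar\'e's inequality,
\[
\frac UR+e_{Du}(x_0,R)\le C\Big(\fint_{B_R}|Du|^{q_0}\Big)^{\frac1{q_0}}+\frac{\Tail(u-(u)_{B_R};x_0,R)}R .
\]
The theorem follows from \eqref{two}.
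\end{proof}

\end{document}
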